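# A One-Potential Proof that Finite Φ-Equilibria Are Tractable in Non-Concave Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Daskalakis, Luo, Wei and Zheng proved that, for any finite set $\Phi$ of strategy modifications and arbitrary bounded rewards, an efficient sampling algorithm has $\Phi$-regret $O(\sqrt{T\log(|\Phi|/\beta)})$ with probability $1-\beta$. It follows that the corresponding $\Phi$-equilibria can be learned in non-concave games. Their proof splits the regret in two and combines the regret theorem for Hedge, a distribution on an exponentially large tree, and the Azuma–Hoeffding inequality. We prove the theorem, for the same algorithm, by bounding a single moment of the sum of the weights. The argument takes three displayed formulas and invokes no regret bound or martingale inequality. It also handles convex combinations of local modifications, previously treated by a second algorithm. Finally, we show that the algorithm's random walk cannot be substantially shortened in a black-box model.

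## 1 Introduction

Since the work of Blackwell [Bla56] and Hannan [Han57], regret minimization has been a standard way for independent players to reach equilibrium. Greenwald and Jafari [GJ03] gave this connection a general form. If no player regrets having ignored any map from a set $\Phi$ of strategy modifications, then the empirical distribution of play is close to a $\Phi$-equilibrium. The classical algorithms compute a fixed point in every round [SL07, GGM08]. This step is the obstacle to efficiency when strategy sets are infinite and utilities are not concave.

Cai, Daskalakis, Luo, Wei and Zheng [CDL+24] removed the obstacle for every finite $\Phi$. Their algorithm runs Hedge [FS97] over $\Phi$ and plays a random point of a random walk. Its guarantee, Theorem 2 of their paper, is their leading result, and it assumes only that utilities are bounded. We call it the *finite-$\Phi$ theorem*.

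The only proof of this theorem that we know is the original one. It relies on two separate exponential-moment arguments, one inside the regret bound for Hedge and one inside the Azuma–Hoeffding inequality. This suggests a question.

**Question:** *Can one potential control both the learning error and the sampling error, with the same dependence on the failure probability?*

### 1.1 Contributions

The answer is yes, and the potential is a power of the sum of the algorithm's own weights.

> **Contribution 1:** We give a self-contained proof of the finite-$\Phi$ theorem (Theorem 1). The algorithm is unchanged and is not told the failure probability. The only tools are Jensen's inequality, Markov's inequality, and $1+z\le e^z\le1+z+z^2$ for $|z|\le1$.

The whole proof is in Section 3.1. Table 1 shows what it replaces.

| Task | Proof in [CDL+24] | This proof |
|---|---|---|
| Organizing the regret | Split into two terms, bounded separately | No split |
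| Approximate stationarity | Level-by-level sums on a tree of depth $h$ | One line along the walk, (2) |
| Learning error | Regret theorem for Hedge | One inequality, (3) |
| Sampling error | Supermartingale and Azuma–Hoeffding | The same inequality (3) |

*Table 1: The two proofs of the finite-$\Phi$ theorem.*

Several ingredients are borrowed. Exponential potentials of the regret vector appear in [CL03, GLM06]. Applying Markov's inequality to an expected potential goes back at least to Grigoriadis and Khachiyan [GK95]. The cancellation in (2) is the one used in [ZAFS24, CDL+24].

Combining these ingredients directly gives a bound linear in $\log(1/\beta)$, unless the learning rate is tuned to $\beta$. Either outcome is weaker than the theorem. Our step is to raise the potential to a power that depends on $\beta$ and appears only in the analysis. This recovers $\sqrt{\log(1/\beta)}$ with one application of Jensen's inequality.

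> **Contribution 2:** The same algorithm and proof cover convex combinations of finitely many local modifications (Corollary 1). In addition, a black-box learner needs $\Omega(\sqrt T)$ applications of modifications per round to achieve $O(\sqrt T)$ regret against an adaptive adversary (Proposition 1).

Theorem 1 uses neither of these complements. We do not revisit the results of [CDL+24] on proximal regret and NP-hardness, which are independent of the finite-$\Phi$ theorem. Appendix A discusses earlier work in more detail.

## 2 Preliminaries

Logarithms are natural unless a base is shown.

**Online Learning and $\Phi$-regret.** Let $\mathcal X$ be any nonempty set, and let $\Phi$ be a set of $N<\infty$ maps from $\mathcal X$ to itself. In round $t=1,\dots,T$, the learner picks $x^t\in\mathcal X$ and then receives a reward function $u^t:\mathcal X\to[0,1]$. We allow $u^t$ to depend on $x^1,\dots,x^{t-1}$, so a sequence fixed in advance is a special case. Define
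$$
r^t(\phi)=u^t(\phi(x^t))-u^t(x^t)\in[-1,1],\qquad R^t(\phi)=\sum_{\tau\le t}r^\tau(\phi),\qquad \mathrm{Reg}^T_\Phi=\max_{\phi\in\Phi}R^T(\phi).
$$
Running times count evaluations of modifications and rewards, uniform random draws, and arithmetic operations (including exponentials) at unit cost.

**Games and $\Phi$-equilibrium.** In an $n$-player game, player $i$ has a strategy set $\mathcal X_i$, a utility $u_i:\prod_j\mathcal X_j\to[0,1]$, and a finite set $\Phi_i$ of maps from $\mathcal X_i$ to itself.

**Definition 1** ([GJ03, SL07])**.** A distribution $\sigma$ on strategy profiles is an *$\varepsilon$-approximate $\Phi$-equilibrium*, where $\Phi=\prod_i\Phi_i$, if
$$
\mathbb E_{x\sim\sigma}\big[u_i(\phi(x_i),x_{-i})-u_i(x)\big]\le\varepsilon\qquad\text{for all } i \text{ and all }\phi\in\Phi_i .
$$

## 3 Tractable Φ-Equilibrium for Finite Φ via One Potential

The following procedure is Algorithms 1 and 2 of [CDL+24], with Hedge written out.

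> **Algorithm 1: Hedge with a random walk** [CDL+24]
>
> **Input:** a strategy $x_{\rm root}\in\mathcal X$, a walk length $h\ge1$, and a learning rate $\eta>0$.
>
> In round $t$:
> 1. Set $p^t(\phi)\propto\exp\big(\eta\sum_{\tau<t}u^\tau(\phi(x^\tau))\big)$ for $\phi\in\Phi$.
> 2. Draw $\phi_1,\dots,\phi_{h-1}$ independently from $p^t$. Set $y_1=x_{\rm root}$ and $y_{k+1}=\phi_k(y_k)$.
> 3. Draw $K$ uniformly from $\{1,\dots,h\}$, independently of the walk, and play $x^t=y_K$.

**Theorem 1** (the finite-$\Phi$ theorem)**.** *For every $\beta\in(0,1)$, Algorithm 1 satisfies, with probability at least $1-\beta$,*
$$
\mathrm{Reg}^T_\Phi\le\frac{\log N}{\eta}+\eta T+\frac Th+2\sqrt{T\log(1/\beta)}.\tag{1}
$$
*In particular, take $h=\lceil\sqrt T\rceil$ and $\eta=\sqrt{(\log N)/T}$, with $\eta$ arbitrary if $N=1$. Then:*

1. *If $N\ge2$, then $\mathrm{Reg}^T_\Phi\le4\sqrt{T(\log N+\log(1/\beta))}$ with probability at least $1-\beta$.*
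2. *Each round takes time $O(N+\sqrt T\log(2N))$, which is $O(\sqrt T\,N)$.*
3. *Suppose every player in a game runs the algorithm with independent randomness, and let $M=\max\{2,|\Phi_1|,\dots,|\Phi_n|\}$. If $T\ge16\,\varepsilon^{-2}\log(nM/\beta)$, then the empirical distribution of play is an $\varepsilon$-approximate $\Phi$-equilibrium with probability at least $1-\beta$.*

**Remark 1** (comparison with the original statement)**.** Theorem 2 of [CDL+24] has the constant $8$ in item 1, and it leaves the learning rate implicit. Bound (1) gives a constant below $8$ for every $\eta=c\sqrt{(\log N)/T}$ with $c\in[1/6,6]$, which includes the usual tunings.

When $N=1$, the algorithm does not depend on $\eta$, so letting $\eta\downarrow0$ in (1) gives $\sqrt T+2\sqrt{T\log(1/\beta)}$. This is smaller than what the original proof yields, and it is at most the printed bound $8\sqrt{T\log(1/\beta)}$ whenever $\beta\le0.97$. Some restriction on $\beta$ is necessary in this degenerate case. On the nonnegative integers, take $\phi(x)=x+1$, $x_{\rm root}=0$, $T=h^2$ and $u^t(x)=\min\{x/h,1\}$. The regret is then always $\sqrt T$, while the printed bound tends to $0$ as $\beta\to1$.

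**High-level ideas.** Give each modification the weight $e^{\eta R^t(\phi)}$. Large regret forces a large total weight, so it suffices to show that the total grows slowly. To first order, its growth is governed by the gain from applying a random $\phi\sim p^t$ to $x^t$. Applying $\phi$ merely advances the walk from $y_K$ to $y_{K+1}$, so the expected gain is at most $1/h$. By Jensen's inequality, the same fact controls the higher moments of the total weight, and these give the tail bound.

### 3.1 Proof of Theorem 1

Let $\theta=\eta+\sqrt{\log(1/\beta)/T}$ and $\lambda=\theta/\eta\ge1$. We may assume $\theta\le1$, since otherwise the right side of (1) exceeds $T$. Put
$$
W_t=\sum_{\phi\in\Phi}e^{\eta R^t(\phi)} .
$$
Subtracting the same number from every exponent in Step 1 does not change $p^t$. Hence $p^t(\phi)=e^{\eta R^{t-1}(\phi)}/W_{t-1}$.

Write $\mathbb E_t$ for expectation given $x^1,\dots,x^{t-1}$, which determine $p^t$, $u^t$ and $W_{t-1}$. There are finitely many possible runs, so all expectations are finite sums.

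For the analysis, extend the walk of round $t$ by one more independent step, $y_{h+1}=\phi_h(y_h)$. Each $\phi_k$ has law $p^t$ and is independent of $y_k$. Averaging over $K$ and telescoping therefore gives
$$
\mathbb E_t\sum_\phi p^t(\phi)\,r^t(\phi)=\frac1h\sum_{k=1}^h\mathbb E_t\big[u^t(y_{k+1})-u^t(y_k)\big]\le\frac1h.\tag{2}
$$
Now use the convexity of $z\mapsto z^\lambda$, then $e^z\le1+z+z^2$ for $|z|\le1$, and then (2):
$$
\mathbb E_t\Big[\Big(\frac{W_t}{W_{t-1}}\Big)^{\lambda}\Big]
=\mathbb E_t\Big[\Big(\sum_\phi p^t(\phi)\,e^{\eta r^t(\phi)}\Big)^{\lambda}\Big]
\le\mathbb E_t\sum_\phi p^t(\phi)\,e^{\theta r^t(\phi)}
\le1+\frac\theta h+\theta^2.\tag{3}
$$
Since $e^{\eta\,\mathrm{Reg}^T_\Phi}\le W_T$ and $W_0=N$, applying (3) for $t=T,\dots,1$ yields
$$
\mathbb E\big[e^{\theta\,\mathrm{Reg}^T_\Phi}\big]\le\mathbb E\big[W_T^\lambda\big]\le N^{\lambda}\,e^{T(\theta/h+\theta^2)}.\tag{4}
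$$
By Markov's inequality, with probability at least $1-\beta$ the regret is at most $\frac{\log N}{\eta}+\frac Th+\theta T+\frac{\log(1/\beta)}{\theta}$. Here $\theta T=\eta T+\sqrt{T\log(1/\beta)}$, and the last term is at most $\sqrt{T\log(1/\beta)}$. This proves (1).

**Constants and running time.** With the stated parameters, (1) is at most $\sqrt T\,\big(2\sqrt{\log N}+1+2\sqrt{\log(1/\beta)}\big)$. For $N\ge2$ we have $1\le1.25\sqrt{\log N}$. Item 1 follows by Cauchy–Schwarz, since $3.25^2+2^2<4^2$.

Updating the weights and their prefix sums takes time $O(N)$. Each step of the walk then needs one binary search and one application of a modification. This proves item 2.

**Convergence to $\Phi$-equilibrium.** Fix a player $i$ and condition on the random seeds of the others. Then $u^t=u_i(\cdot,x^t_{-i})$ is determined by $x_i^1,\dots,x_i^{t-1}$, so the bound above applies (with $\eta\downarrow0$ if $|\Phi_i|=1$). Player $i$ thus has regret at most $4\sqrt{T\log(nM/\beta)}\le\varepsilon T$, except with probability $\beta/n$.

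For the empirical distribution of play, the expectation in Definition 1 equals player $i$'s $R^T(\phi)/T$. A union bound over the players proves item 3. ∎

## 4 Convex Combinations of Local Strategy Modifications

Let $\mathcal X\subseteq\mathbb R^d$ be convex, and let $\mathrm{conv}(\Phi)$ consist of the maps $x\mapsto\sum_\phi q(\phi)\phi(x)$, where $q$ ranges over distributions on $\Phi$. Theorem 5 of [CDL+24] treats this infinite class with a second algorithm and a second two-part analysis. That algorithm needs only gradient feedback. When reward values are available, Algorithm 1 already suffices, and the additive term $\delta^2LT$ in their bound is halved.

**Corollary 1.** *Let $N\ge2$ and $G,\delta>0$. Suppose that $\|\phi(x)-x\|_2\le\delta$ for all $\phi\in\Phi$ and $x\in\mathcal X$. Suppose also that each $u^t:\mathcal X\to[0,1]$ is $G$-Lipschitz and has an $L$-Lipschitz gradient. Put $\rho=\min\{1,G\delta\}$, and run Algorithm 1 with $\eta=\rho^{-1}\sqrt{(\log N)/T}$ and $h=\lceil\sqrt T\rceil$. With probability at least $1-\beta$,*
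$$
\mathrm{Reg}^T_{\mathrm{conv}(\Phi)}\le2\rho\sqrt T\Big(\sqrt{\log N}+\sqrt{\log(1/\beta)}\Big)+\sqrt T+\frac{\delta^2LT}{2}.
$$

*Proof.* The proof of (1) used the range of the rewards only to get $|r^t(\phi)|\le1$ and to bound the telescoped sum in (2). For the rewards $u^t/\rho$, the first property still holds, and the bound in (2) becomes $1/(\rho h)$. So (1) applies to these rewards with learning rate $\rho\eta$ and with $T/(\rho h)$ in place of $T/h$. Multiplying by $\rho$ bounds $\mathrm{Reg}^T_\Phi$ by the claimed expression without its last term.

Next fix $q$ and $x$, and let $z=\sum_\phi q(\phi)\phi(x)$. Smoothness gives
$$
u^t(z)\le u^t(\phi(x))-\langle\nabla u^t(z),\phi(x)-z\rangle+\tfrac L2\|\phi(x)-z\|_2^2 .
$$
Average over $\phi\sim q$. The inner product vanishes, and $\mathbb E_q\|\phi(x)-z\|_2^2\le\mathbb E_q\|\phi(x)-x\|_2^2\le\delta^2$. Taking $x=x^t$ and summing over $t$ gives $\mathrm{Reg}^T_{\mathrm{conv}(\Phi)}\le\mathrm{Reg}^T_\Phi+\delta^2LT/2$. ∎

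## 5 A Lower Bound on the Length of the Walk

One might hope to simplify further by dropping the walk or reusing it across rounds. We show that a black-box learner cannot gain much this way. Call a learner *black-box* if it initially holds only $x_{\rm root}$, acquires new strategies only by applying a member of $\Phi$ to a strategy it holds, and plays only strategies it holds. Algorithm 1 is black-box and makes $h-1+N$ applications per round.

**Proposition 1.** *There is an instance with $N=2$ that has the following property. For every integer $m\ge1$ and every black-box learner that makes at most $mT$ applications in total, an adaptive adversary can force, on every run,*
$$
\mathrm{Reg}^T_\Phi\ge\frac{T}{2H},\qquad\text{where }H=2m+1+\log_2(mT+1).
$$
*In particular, $O(\sqrt T)$ regret requires $m=\Omega(\sqrt T)$.*

*Proof.* Let $\mathcal X$ be the set of finite binary words and let $x_{\rm root}$ be the empty word. The two modifications append $0$ and append $1$.

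Let $S_t$ consist of the empty word and all prefixes of $x^1,\dots,x^{t-1}$, where a word counts as its own prefix. The learner must have acquired each of these words, so $|S_t|\le mT+1$ for all $t\le T+1$. Let $A_t$ be the set of words obtained by appending at most $2m$ letters to a word of $S_t$. Then $|A_t|\le(mT+1)(2^{2m+1}-1)\le2^H-1$. Define
$$
a_t(x)=1+\#\{w\in A_t:\ x\text{ is a prefix of }w\},\qquad u^t(x)=1-\frac{\log_2a_t(x)}{H}\in[0,1].
$$

Appending a letter never increases $a_t$, so both values of $r^t$ are always nonnegative. If $x\in A_t$, then
$$
a_t(x)=a_t(x0)+a_t(x1)\ge2\sqrt{a_t(x0)\,a_t(x1)} .
$$
Hence the two values of $r^t$ average at least $1/H$ whenever $x^t\in A_t$.

If $x^t\notin A_t$, then $|S_{t+1}|>|S_t|+2m$, which can happen in at most $T/2$ rounds. The two values of $R^T$ therefore average at least $T/(2H)$. ∎

## 6 Discussion and Future Directions

The finite-$\Phi$ theorem follows from one telescoping sum and one moment estimate. Two questions remain.

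**Other samplers.** The walk enters the regret bound only through (2). Any sampling rule that satisfies (2) for the rewards at hand inherits the bound (1). Which structured families of modifications admit such a rule with cost much smaller than $h$?

**Oblivious adversaries.** The adversary in Proposition 1 reacts to past play. We do not know whether fewer applications suffice when the rewards are fixed in advance.

## A Related Work

**Potentials of the regret vector.** Inequality (2) is an approximate form of Blackwell's condition [Bla56] that holds in expectation. Its use with general potentials was developed in [HM01, CL03]. The analyses closest to ours are those of Greenwald, Li and Marks [GLM06], who bound expected $\Phi$-regret on finite action sets using exact fixed points, and Grigoriadis and Khachiyan [GK95], who treat matrix games. In our notation, these are arguments with $\lambda=1$.

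**High-probability bounds.** The customary analysis of sampled Hedge proves a regret bound for the weights and then adds a martingale concentration bound. See [CL06, Chapter 4], or [Bal26, Theorem 3.11] for a recent instance. The proof in [CDL+24] follows this pattern, and (3) does the work of both steps. The Jensen step in (3) is elementary, and we claim novelty only for its use in this theorem.

**Avoiding fixed points.** Averaging along an orbit to obtain a nearly invariant measure is the classical device of Krylov and Bogolyubov. Zhang et al. [ZAFS24] used it in $\Phi$-regret minimization to compute expected fixed points. Cai et al. [CDL+24] extended it to random compositions, which is what permits arbitrary rewards. Later work gives a route through multicalibration for linear losses [FP26] and algorithms for low-dimensional deviations with concave utilities [ADF+26]. Those results assume convex strategy sets and do not cover Theorem 1.

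**Proximal regret.** The theorem of [CDL+24] on gradient descent already has a short proof through the Moreau envelope [CDL+25]. See [SFJ26] for a related analysis by potentials.
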